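\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}

\begin{document}
\title{A short proof of the structure theorem for large sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran described the sum-free subsets of $\{1,2,\ldots,n\}$ of density at least $2/5-c$, for an unspecified constant $c>0$. His proof depends on an inverse theorem of Jin, obtained by non-standard analysis. We give a short elementary proof whose only outside ingredient is Kneser's addition theorem. It shows that one may take $c=10^{-4}$, and it improves the error term from $O(\sqrt{\eta})$ to the optimal order $O(\eta)$ for sets of density $2/5-\eta$.
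\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of integers is {\bf sum-free} if the equation $x+y=z$ has no solution with $x,y,z\in A$, where $x=y$ is allowed. This note concerns sum-free subsets of $[n]:=\{1,2,\ldots,n\}$ whose size is at least about $2n/5$. We recall the known results first, and then explain what is new in our argument.

\subsection{Sum-free sets and their structure}

The odd numbers and the upper half of $[n]$ are sum-free sets of density about $1/2$. Freiman \cite{Freiman92} proved that a sum-free set $A\subseteq[n]$ with $|A|\ge 5n/12+2$ resembles one of them: either all its elements are odd, or $\min(A)\ge|A|$. At density $2/5$ three further examples appear, namely
\[
F_{1,4}=\{a\in[n]:a\equiv\pm1 \ (\mathrm{mod}\ 5)\},\qquad
F_{2,3}=\{a\in[n]:a\equiv\pm2 \ (\mathrm{mod}\ 5)\},
\]
and the set of integers in $(n/5,2n/5]\cup(4n/5,n]$. Deshouillers, Freiman, S\'os and Temkin \cite{DFST99} showed that these five examples account for all sum-free sets of size at least $2n/5-O(1)$. Tran \cite[Theorem 1.4]{Tran} extended the classification to sets of size at least $(2/5-c)n$. He applied it to show that $O(2^{4n/5})$ subsets of $[n]$ are unions of two sum-free sets.

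The hardest case in \cite{Tran} is that in which $\min(A)$ is small. There, Jin's inverse theorem \cite{Jin07} for sets of doubling slightly above $3$ is used to cover the lower half of $A$ by two arithmetic progressions. A case analysis of their step and endpoints follows, and the resulting structure is then extended to all of $A$. Because of the appeal to \cite{Jin07}, no value of $c$ is obtained.

\subsection{Our results}

We prove the following form of Tran's theorem.

\begin{theorem}\label{thm:main}
Let $n\in\bN$ and $2/n\le\eta\le10^{-4}$. Every sum-free set $A\subseteq[n]$ with $|A|\ge(2/5-\eta)n$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $A$ has no even element;
\item[(ii)] $A\subseteq F_{1,4}$;
\item[(iii)] $A\subseteq F_{2,3}$;
\item[(iv)] $\min(A)\ge|A|$;
\item[(v)] $A\subseteq\left[(\frac15-25\eta)n,(\frac25+200\eta)n\right]\cup\left[(\frac45-200\eta)n,n\right]$.
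\end{itemize}
\end{theorem}

The statement in \cite{Tran} has an unspecified constant in place of $10^{-4}$, and $200\sqrt{\eta}$ in place of $25\eta$ and $200\eta$. It therefore follows from Theorem \ref{thm:main}.

The main change is in the case of small $\min(A)$. Join two integers in $\{0,1,\ldots,n\}$ when their distance lies in $A$. This graph is triangle-free, a standard observation (see Cameron \cite[Section 7.2]{Cameron}). By looking at the point where $|A\cap[x]|$ falls furthest below $2x/5$, we show that its minimum degree is nearly $2n/5$. Its vertices then fall into five classes arranged around a pentagon. Translation invariance forces these to be the residue classes modulo $5$. The partition around a pentagon comes from the work of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES74} and H\"aggkvist \cite{Haggkvist82}, and we prove the little that we need of it.

Several ideas are taken from \cite{DFST99,Tran}: the division into three ranges of $\min(A)$, the use of the Lev--Smeliansky bound \cite{LS95} to show that $A$ nearly fills an interval ending at $\max(A)$, and the covering argument in the large range, which we condense. The middle range is handled here by packing three copies of $A$ into one interval.

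\subsection{Organisation and notation}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:remarks} a few comments. In the appendix we derive the Lev--Smeliansky bound from Kneser's theorem.

We write $X\pm Y=\{x\pm y:x\in X,\,y\in Y\}$. For a finite set $B\subseteq\bZ$ with $|B|\ge2$, we let $d(B)$ be the greatest common divisor of the elements of $B-B$. Intervals such as $[\alpha,\beta]$ and $(\alpha,\beta]$ consist of integers, although their endpoints may be real.

\section{Large sum-free sets}\label{sec:main}

\subsection{Main lemmas and a proof of Theorem \ref{thm:main}}

Given a non-empty sum-free set $A\subseteq[n]$, we write
\[
k=|A|,\qquad m=\min(A),\qquad M=\max(A).
\]
The three main lemmas share the following hypothesis, in which $t$ is a real number:
\begin{equation}\label{eq:hyp}
2\le t\le10^{-4}n,\qquad k\ge\tfrac25n-t,\qquad m<k,\qquad A\text{ has an even element}.
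\end{equation}
Note that it implies $n\ge20000$.

\begin{lemma}[Large range]\label{lem:large}
If \eqref{eq:hyp} holds and $m\ge n/5-25t$, then $A$ has no element in $\left(\frac25n+200t,\frac45n-200t\right)$.
\end{lemma}

\begin{lemma}[Middle range]\label{lem:middle}
If \eqref{eq:hyp} holds, then $m<25t$ or $m>n/5-25t$.
\end{lemma}

\begin{lemma}[Small range]\label{lem:small}
If \eqref{eq:hyp} holds and $m\le25t$, then $A\subseteq F_{1,4}$ or $A\subseteq F_{2,3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) and (iv) both fail, then \eqref{eq:hyp} holds with $t=\eta n$. By Lemma \ref{lem:middle}, either Lemma \ref{lem:large} applies and gives (v), or Lemma \ref{lem:small} applies and gives (ii) or (iii).
\end{proof}

\subsection{Difference sets}

We use the following facts without comment. If $A$ is sum-free and $a\in A$, then $A$ is disjoint from $A+a$ and from $a-A$. Moreover $A-A$ is disjoint from $A\cup(-A)$. Finally, $|X+Y|\ge|X|+|Y|-1$ for all finite non-empty sets $X,Y\subseteq\bZ$.

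We also need the difference set version of Freiman's $3k-4$ theorem. It is a case of the main result of \cite{LS95}, and is proved in the appendix.

\begin{lemma}[Lev--Smeliansky]\label{lem:LS}
Let $B\subseteq\bZ$ be finite, with $|B|\ge2$ and $d(B)=1$, and put $\ell=\max(B)-\min(B)$. Then
\[
|B-B|\ge\min\{\ell+|B|,\ 3|B|-3\}.
\]
\end{lemma}

The large and middle ranges both rest on the fact that $A$ misses few points of the interval $T:=(M-m,M]$. Put $h=|T\setminus A|$.

\begin{lemma}\label{lem:top}
If \eqref{eq:hyp} holds, then $m\le n/5+3t$, $M\ge n-4t$ and $h+1\le4t$.
\end{lemma}

\begin{proof}
The interval $(M-2m,M]$ splits into $m$ pairs $\{y,y+m\}$, so
\begin{equation}\label{eq:2m}
|A\cap(M-2m,M]|\le m.
\end{equation}
Hence $L=A\cap[m,M-2m]$ has at least $k-m>0$ elements. Let $K=A\cap[m,2m)$. The sets $K+L$ and $A\setminus K$ are disjoint subsets of $[2m,M]$, and therefore
\[
(|K|+k-m-1)+(k-|K|)\le M-2m+1.
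\]
That is, $M-m\ge2k-2$. In particular $m\le n/5+2t+2\le n/5+3t$.

Next, $d(A)=1$. Indeed, $d(A)\ge3$ would give $k\le n/3+1$. If $d(A)=2$, then $A$ and $M-A$ would be disjoint sets of even numbers in $[0,M]$, giving $k\le n/4+1$. Both bounds contradict \eqref{eq:hyp}.

Lemma \ref{lem:LS} now gives $|A-A|\ge3k-3$. On the other hand, the positive elements of $A-A$ lie in $[M-m]$ and avoid the $k-(m-h)$ elements of $A$ in that interval. Thus $3k-3\le2(M-k-h)+1$, and so
\[
(n-M)+(h+1)\le n-\tfrac52k+3\le\tfrac52t+3\le4t. \qedhere
\]
\end{proof}

\subsection{Large range}

We find a second interval that $A$ nearly fills. Together, the two intervals exclude all the unwanted elements.

\begin{proof}[Proof of Lemma \ref{lem:large}]
Put $w=\frac25n+75t$, $I=[m,M/2-m]$ and $J=(M/2-m,w]$. By Lemma \ref{lem:top} and the assumption $m\ge n/5-25t$, we have
\begin{equation}\label{eq:IT}
I\supseteq\left[\tfrac15n+3t,\tfrac3{10}n-5t\right],\qquad
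T\supseteq\left[\tfrac45n+26t,n-4t\right],
\end{equation}
and $I,J$ partition $[m,w]$. Since $w\ge(M-m)/2$ and $w+m\ge M-2m$, the interval $[m,M]$ is covered by
\[
I,\qquad J\cup(J+m),\qquad\left(\tfrac12(M-m),\tfrac12M\right],\qquad(M-2m,M].
\]
The second of these sets contains at most $|J|$ elements of $A$. The third contains at most $h$, because their doubles lie in $T\setminus A$. The fourth contains at most $m$, by \eqref{eq:2m}. As $|I|+|J|\le w-m+1$, we get $k\le w+1+h-|I\setminus A|$. Consequently
\[
|I\setminus A|\le w-k+(h+1)\le80t.
\]

Now let $x\in\left(\frac25n+200t,\frac45n-200t\right)$, and recall that $n\ge10^4t$. If $x\le0.55n$, then by \eqref{eq:IT} the number of $y\in I$ with $x-y\in I$ is at least
\[
\min\left\{x-\tfrac25n-6t,\ \tfrac35n-10t-x\right\}-1>160t\ge2|I\setminus A|.
\]
For one of them, both $y$ and $x-y$ belong to $A$. If $x>0.55n$, then the number of $y\in I$ with $x+y\in T$ is at least
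\[
\min\left\{\tfrac1{10}n-8t,\ x-\tfrac12n-31t,\ \tfrac45n-7t-x\right\}-1>84t\ge|I\setminus A|+h.
\]
For one of them, both $y$ and $x+y$ belong to $A$. In either case $x\notin A$.
\end{proof}

\subsection{Middle range}

If $M-m$ were an element of $A$, then $A$, $M-A$ and $M-m-A$ would be pairwise disjoint. We show that they are nearly so, because $A$ contains most of the integers just above $M-m$.

\begin{proof}[Proof of Lemma \ref{lem:middle}]
The three sets lie in $[-m,M]$. Since $M,m\in A$, the set $M-A$ is disjoint from the other two. Writing $P=A\cap(M-m-A)$, we obtain
\begin{equation}\label{eq:three}
3k\le M+m+1+|P|.
\end{equation}
If $p,p'\in P$ and $0<p'-p\le m$, then $p'+(M-m-p)$ lies in $T$ and is a sum of two elements of $A$. It is therefore one of the $h$ elements of $T\setminus A$. It follows that any $m$ consecutive integers include at most $h+1\le4t$ elements of $P$. As $P\subseteq[m,M-2m]$, we deduce that $|P|\le4t(n/m-1)$. Substituting into \eqref{eq:three} gives
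\[
m+\frac{4tn}{m}\ge\frac n5-3t.
\]
The left side is a convex function of $m>0$. At $m=25t$ it equals $25t+0.16n$, and at $m=n/5-25t$ it is less than $n/5-4t$. The inequality thus fails at both points, and hence everywhere between them.
\end{proof}

\subsection{Small range}

Write $f(x)=|A\cap[1,x]|$. The {\bf distance graph} $G_n(A)$ has vertex set $[0,n]$, with $x$ and $y$ adjacent when $|x-y|\in A$. The degree of $x$ is $f(x)+f(n-x)$. We first bound these degrees from below, and then read off the structure of $A$ from the graph. Neither of the next two lemmas assumes \eqref{eq:hyp}.

The first lemma develops a step in \cite{Tran}, where the differences of the upper half of $A$ are compared with its lower half. We cut $A$ at an extremal point instead of at $n/2$.

\begin{lemma}\label{lem:degree}
Let $A\subseteq[n]$ be a sum-free set with an even element, and suppose that $|A|\ge\frac25n-t$. Then $f(x)\ge\frac25x-(3t+m+3)$ for all $x\in[0,n]$.
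\end{lemma}

\begin{proof}
Let $\De\ge0$ be the maximum of $\frac25y-f(y)$ over $y\in[0,n]$, and fix $y$ attaining it. Put $x=n-y$, $B=A\cap(y,n]$ and $b=|B|$. Then
\[
b=|A|-f(y)\ge\tfrac25x+\De-t.
\]
The desired bound $\De\le3t+m+3$ will therefore follow from
\begin{equation}\label{eq:window}
b\le\tfrac25x+\tfrac23\De+\tfrac13m+1.
\end{equation}
If $b\le1$ or $d(B)\ge3$, then $b\le x/3+1$ and \eqref{eq:window} holds. Two cases remain.

\noindent{\bf Case 1:} $d(B)=1$.

Let $\ell=\max(B)-\min(B)$. As $B$ and $B+m$ are disjoint, $2b\le\ell+m+1$. Lemma \ref{lem:LS} then gives $|B-B|\ge3b-m-2$. Since $B-B$ lies in $[-x,x]$ and avoids $A\cup(-A)$,
\[
3b-m-2\le2x+1-2f(x)\le\tfrac65x+2\De+1,
\]
which is \eqref{eq:window}.

\noindent{\bf Case 2:} $d(B)=2$.

Let $e$ be the least even element of $A$. The set $A\cap[e-1]$ and its image under $a\mapsto e-a$ are disjoint sets of odd numbers below $e$. Hence $f(e)\le e/4+1$, and so $\De\ge\frac3{20}e-1$. The sets $B$ and $B+e$ are disjoint and lie in the same parity class. Thus $b\le\frac12(x+1)$ and $2b\le\frac12(x+e+1)$. Adding three times the first inequality to the second, we find
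\[
b\le\tfrac25x+\tfrac1{10}e+\tfrac25\le\tfrac25x+\tfrac23\De+\tfrac{16}{15}.
\]
This implies \eqref{eq:window}, as $m\ge1$.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $n\ge100$ be even, and let $A\subseteq[n]$ be a sum-free set with an even element. If $G_n(A)$ has minimum degree at least $0.39(n+1)$, then $A\subseteq F_{1,4}$ or $A\subseteq F_{2,3}$.
\end{lemma}

\begin{proof}
Put $N=n+1$, and let $\Ga(x)$ be the neighbourhood of a vertex $x$. A triangle $x<y<z$ would give the relation $(y-x)+(z-y)=z-x$ in $A$. So adjacent vertices have disjoint neighbourhoods.

Let $e\in A$ be even. The vertices $u=(n-e)/2$ and $u'=(n+e)/2$ are adjacent. Since $3\cdot0.39>1$, the set $\Ga(n/2)$ meets $\Ga(u)$ or $\Ga(u')$. The automorphism $x\mapsto n-x$ fixes $n/2$ and swaps $u$ with $u'$, so $\Ga(n/2)$ meets both. We obtain vertices $v_i$, indexed by $i\in\bZ/5\bZ$, such that $v_i$ is adjacent to $v_{i+1}$ for every $i$.

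\begin{claim}\label{claim:types}
There is a surjection $\phi\colon[0,n]\to\bZ/5\bZ$ with the following properties:
\begin{itemize}
\item[(a)] if $x$ and $y$ are adjacent, then $\phi(x)-\phi(y)=\pm1$;
\item[(b)] $|\Ga(x)\cap\Ga(y)|$ is at least $0.29N$ if $\phi(x)=\phi(y)$, and at most $0.27N$ otherwise.
\end{itemize}
\end{claim}

\begin{proof}
We shall use twice that a subset of $\bZ/5\bZ$ with no two consecutive elements is contained in $\{i-1,i+1\}$ for some $i$.

Let $V_i=\Ga(v_{i-1})\cap\Ga(v_{i+1})$, and let $W$ consist of the vertices in no $V_i$. No vertex is adjacent to both $v_j$ and $v_{j+1}$. Hence the $V_i$ are disjoint, a vertex outside $W$ lies in exactly two of the sets $\Ga(v_j)$, and a vertex of $W$ lies in at most one. Summing the degrees of the $v_j$ gives $1.95N\le2N-|W|$. Also, $V_i$, $\Ga(v_{i+2})$ and $\Ga(v_{i+3})$ are pairwise disjoint. Therefore
\[
|W|\le0.05N\qquad\text{and}\qquad|V_i|\le0.22N.
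\]
It follows that the sets $U_i=V_{i-1}\cup V_{i+1}\cup W$ satisfy
\begin{equation}\label{eq:U}
|U_i|\le0.49N\qquad\text{and}\qquad|U_i\cap U_j|\le0.27N\quad(i\ne j).
\end{equation}

If $x\in V_i$, then $\Ga(x)$ avoids $\Ga(v_{i-1})\cup\Ga(v_{i+1})\supseteq V_{i-2}\cup V_i\cup V_{i+2}$, so $\Ga(x)\subseteq U_i$. Now let $x$ be any vertex, and suppose that it has neighbours $y\in V_j$ and $z\in V_{j+1}$. Then $\Ga(y)\cap\Ga(z)\subseteq U_j\cap U_{j+1}=W$, while $\Ga(x)$ avoids $\Ga(y)\cup\Ga(z)$. This gives $N\ge3\cdot0.39N-0.05N$, which is false. So $\Ga(x)$ does not meet two consecutive sets $V_j$, and hence $\Ga(x)\subseteq U_i$ for some $i$. By \eqref{eq:U} this index is unique, and we call it $\phi(x)$. Since $v_i\in V_i$, we have $\phi(v_i)=i$, so $\phi$ is onto.

Property (b) follows from \eqref{eq:U}, as $2\cdot0.39-0.49=0.29$. For (a), note that if $\phi(x)-\phi(y)\ne\pm1$, then $\Ga(x)\cup\Ga(y)$ is covered by $W$ and three of the $V_i$. It then has at most $0.71N<2\cdot0.39N$ elements, so $x$ and $y$ have a common neighbour and are not adjacent.
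\end{proof}

Let $x,y\in[0,n-1]$. The map $z\mapsto z+1$ is a bijection from the common neighbours of $x,y$ other than $n$ to the common neighbours of $x+1,y+1$ other than $0$. So the two pairs have the same number of common neighbours, up to an error of at most $1<0.02N$. By (b), $\phi(x)=\phi(y)$ if and only if $\phi(x+1)=\phi(y+1)$. In other words, whether two vertices have the same image depends only on their distance.

Let $q$ be the least positive distance between vertices with the same image. Then $\phi$ has period $q$, and $\phi(0),\ldots,\phi(q-1)$ are distinct. As $\phi$ takes five values, $q=5$. The fibres of $\phi$ are thus the residue classes modulo $5$.

By (a), the neighbours of all multiples of $5$ lie in the same two non-zero residue classes, those with images $\phi(0)\pm1$. Since $|A|=|\Ga(0)|\ge5$, there is a multiple $z$ of $5$ in $[m,n]$. As $m\in\Ga(0)$ and $z-m\in\Ga(z)$, the two classes are those of $m$ and $-m$. Hence every element of $A=\Ga(0)$ is congruent to $\pm m$ modulo $5$, and $5\nmid m$.
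\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $n'$ be the even number in $\{n,n+1\}$. We apply Lemma \ref{lem:degree} with $n'$ and $t+1$ in place of $n$ and $t$. As $3(t+1)+m+3\le31t$, every vertex of $G_{n'}(A)$ has degree at least
\[
\tfrac25n'-62t\ge0.3938n'\ge0.39(n'+1).
\]
Lemma \ref{lem:graph} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The error term}
The linear dependence on $\eta$ in Theorem \ref{thm:main}\,(v) cannot be improved. Suppose that $m=(1/5-\eta/2)n$ is an integer. The set $[m,2m-1]\cup[4m-1,5m-2]$ is sum-free, has size $(2/5-\eta)n$, and satisfies none of (i)--(iv). Its second interval begins below $(4/5-2\eta)n$.

\subsection*{The density threshold}
We have not optimised the constant $10^{-4}$. Tran \cite{Tran} asks for the density at which the classification breaks down, and notes that the integers congruent to $3$, $4$ or $5$ modulo $8$ give a new example at density $3/8$. This question remains open. The same fraction occurs in H\"aggkvist's theorem \cite{Haggkvist82}: every triangle-free graph on $N$ vertices with minimum degree greater than $3N/8$ has a homomorphism to the $5$-cycle.

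\subsection*{Related results}
Inequality \eqref{eq:three} has a continuous relative. The key lemma of Franchi, Gowers and Yip \cite{FGY} implies that a compact sum-free set of positive reals has measure at most one third of the sum of its least and greatest elements. For integers an extra term is unavoidable, as the odd numbers show.

We have not reproved the applications in \cite{Tran} to unions of two sum-free sets. They use Jin's theorem only through the statement of the structure theorem, so they are now independent of it.

\appendix
\section{Proof of Lemma \ref{lem:LS}}

The argument is the reduction modulo $\ell$ of Lev and Smeliansky \cite{LS95}. It uses Kneser's theorem \cite{Kneser53} (see also \cite[Theorem 5.5]{TaoVu06}): if $X,Y$ are finite non-empty subsets of an abelian group and $H=\{g:g+X+Y=X+Y\}$, then
\[
|X+Y|\ge|X+H|+|Y+H|-|H|.
\]

\begin{proof}[Proof of Lemma \ref{lem:LS}]
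Translate $B$ so that $\min(B)=0$ and $\max(B)=\ell$, and put $b=|B|$. Let $X$ be the image of $B$ in $\bZ/\ell\bZ$, so that $|X|=b-1$ and $0\in X$. Each residue in $X-X$ has a representative in $B-B$. Each non-zero residue in $X$ has two, of the form $a$ and $a-\ell$, and the residue $0$ has three. Hence
\begin{equation}\label{eq:lift}
|B-B|\ge|X-X|+b.
\end{equation}
If $X-X=\bZ/\ell\bZ$, we are done.

Otherwise the stabiliser $H$ of $X-X$ is a proper subgroup. Since $d(B)=1$, the set $X$ is not contained in $H$, so $|X+H|\ge2|H|$. By Kneser's theorem,
\[
|X-X|\ge2|X+H|-|H|>|X+H|.
\]
Thus $X-X$ contains a coset $C$ of $H$ that is disjoint from $X$. Write $C=C_1-C_2$, where $C_1,C_2$ are cosets meeting $X$. They are distinct, because $C\ne H$. Let $B_i$ be the set of elements of $B$ with residue in $C_i$, and let $g=|X+H|-|X|$. Then
\[
|B_1-B_2|\ge|B_1|+|B_2|-1\ge2|H|-g-1.
\]
All these differences have residue in $C$, whereas \eqref{eq:lift} counted only $|H|$ differences with residue in $C$. Therefore
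\[
|B-B|\ge\bigl(2(b-1+g)-|H|\bigr)+b+\bigl(|H|-g-1\bigr)\ge3b-3. \qedhere
\]
\end{proof}

\end{document}
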